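\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ds}{(-\Delta)^s}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A fractional Brascamp--Lieb theorem and its range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Brascamp--Lieb theorem for $\Ds$. In every smooth bounded convex domain, the ground state is strongly log-concave when $s$ is close to $1$. For a domain of diameter $L$ and unit-scale geometry, the condition is $L\le c\log\frac1{1-s}$, and the conclusion extends to all Hausdorff-close convex domains. This range is optimal up to the constant: log-concavity fails in every ellipsoid whose axis ratio exceeds $C\log\frac1{1-s}$. It also fails in a fixed triangle for all $s$ near $1$. For every $s\in(0,1)$, we prove strong log-concavity in all convex domains close to a ball, with no assumption on the boundary. This answers a question of De Nitti, Fern\'andez-Real, Grube, and Prasad. The main tool is a principle that carries concavity from the interior up to an arbitrary convex boundary.
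\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain and let $s\in(0,1)$. We are concerned with the \emph{ground state} $u$ of $\Omega$, the positive $L^2$-normalized solution of
\begin{equation}\label{eq:eigen}
\Ds u=\lambda u\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^n\setminus\Omega .
\end{equation}
Here $\lambda=\lambda_s(\Omega)$ is the first eigenvalue,
\[
\Ds u(x)=\mathrm{P.V.}\int_{\R^n}\bigl(u(x)-u(x+h)\bigr)J(h)\dd h,\qquad J(h)=c_{n,s}|h|^{-n-2s},
\]
and $c_{n,s}$ is chosen so that the symbol is $|\xi|^{2s}$.

Brascamp and Lieb \cite{BL} proved that the ground state $u_0$ of the Dirichlet Laplacian is log-concave. Andrews and Clutterbuck \cite{AC} found its sharp modulus of concavity. Their results give
\begin{equation}\label{eq:AC}
D^2\log u_0\le-\frac{\pi^2}{\diam(\Omega)^2}\Id,\qquad \mu_2-\mu_1\ge\frac{3\pi^2}{\diam(\Omega)^2},
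\end{equation}
where $\mu_1,\mu_2$ are the first two classical eigenvalues. Ba\~nuelos, Kulczycki, and M\'endez-Hern\'andez \cite{BKM} asked whether log-concavity holds for \eqref{eq:eigen}. Gallo and Squassina \cite[Section~7.3]{GS} obtained perturbative interior concavity estimates as $s\to1$. De Nitti, Fern\'andez-Real, Grube, and Prasad \cite{DFGP} proved that $u$ is superharmonic in every open set and log-concave in balls. They also showed that, for each $s$, log-concavity fails in sufficiently thin ellipsoids, and they asked whether it survives small convex $C^{1,\alpha}$ perturbations of the ball. To our knowledge, the ball has remained the only domain in dimension $n\ge2$ in which $u$ is known to be log-concave for even one $s<1$.

More is known when the right-hand side is prescribed. For $s=1/2$, the torsion function of a convex domain is concave, by Kulczycki \cite{Kul} in the plane and by Li and Shi \cite{LS} in general. Liu, Shi, and Zhang \cite{LSZ} proved sharp power concavity for torsion and Poisson problems for all $s$. Their theorem requires a concave right-hand side, so it does not apply to \eqref{eq:eigen}.

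Our first result is a Brascamp--Lieb theorem with an explicit range. For $L\ge2$, let $\mathcal K_L$ be the class of domains $\Omega_0=\{\phi>0\}$ of diameter at most $L$, where
\begin{equation}\label{eq:class}
\phi\in C^7(\R^n)\text{ is concave},\qquad \max\phi=1,\qquad |D^j\phi|\le2\quad\text{for }2\le j\le7,
\end{equation}
in operator norm. An ellipsoid with semi-axes in $[1,L/2]$ belongs to $\mathcal K_L$. Every bounded convex $C^7$ domain belongs to some $\mathcal K_L$ after a dilation: take for $1-\phi$ a smooth convex function of its gauge, zero near the origin and affine at infinity. Flat parts of the boundary are allowed.

\begin{theorem}\label{thm:main}
There is $C=C(n)$ with the following property. Let $\Omega_0\in\mathcal K_L$, and let $\Omega$ be any convex domain at Hausdorff distance at most $e^{-CL}$ from $\Omega_0$. If $1-s\le e^{-CL}$, then the ground state of $\Omega$ satisfies
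\[
D^2\log u\le-\frac{9}{\diam(\Omega)^2}\Id\quad\text{in }\Omega .
\]
\end{theorem}

Near the ball there is no restriction on $s$, and the Hessian bound of \cite[Corollary~1.6]{DFGP} persists.

\begin{theorem}\label{thm:ball}
For every $s\in(0,1)$ there is $\delta=\delta(n,s)>0$ such that the ground state of every convex domain with $B_{1-\delta}\subset\Omega\subset B_1$ satisfies
\[
D^2\log u<-\frac{\lambda_s(\Omega)^{1/s}}{n}\Id\quad\text{in }\Omega .
\]
\end{theorem}

This answers the question in \cite{DFGP}, without any regularity of the perturbation. For instance, it covers regular polygons with sufficiently many sides.

\subsection*{Optimality}
The exponential relation between $L$ and $1-s$ in Theorem~\ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:ellipsoid}
There are $c,C>0$, depending only on $n$, such that the following holds for $s\in[1/2,1)$. Let $L$ be the ratio of the longest to the shortest axis of an ellipsoid. Its ground state is log-concave if $L\le c\log\frac1{1-s}$, and it is not log-concave if $L\ge C\log\frac1{1-s}$.
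\end{theorem}

Nor can the reference domain $\Omega_0$ be an arbitrary convex domain.

\begin{proposition}\label{prop:cone}
If $L$ is large enough, there is $s_L<1$ such that the ground state of the cone $\{(x',t)\in\R^{n-1}\times(0,1):|x'|<t/L\}$ is not log-concave for any $s\in(s_L,1)$.
\end{proposition}

We do not characterize the domains with log-concave ground state for a fixed $s$, and we do not determine the best constants in Theorem~\ref{thm:ellipsoid}.

\subsection*{The boundary layer principle}
Theorems~\ref{thm:main} and~\ref{thm:ball} follow from a statement about arbitrary convex domains. We write $d(x)=\dist(x,\R^n\setminus\Omega)$.

\begin{theorem}\label{thm:layer}
For $s_0\in(0,1)$ there are $M_0$ and $C_*$, depending only on $n$ and $s_0$, with the following property. Let $s\in[s_0,1)$, $M\ge M_0$, and $\eta=M^{-C_*}$. Let $u$ be the ground state of a convex domain with $B_{1/M}\subset\Omega\subset B_1$. Let $\omega\in C^4(B_2)$ satisfy
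\begin{equation}\label{eq:omega}
e^{|\omega|}\le M\quad\text{in }\Omega,\qquad |D^j\omega|\le M\quad\text{in }B_2\text{ for }1\le j\le4,
\end{equation}
and set $\ell=\log u-\omega$. If
\begin{equation}\label{eq:hyp}
u\ge\frac{d^{3s/2}}M\quad\text{and}\quad D^2\ell+\frac{\nabla\ell\otimes\nabla\ell}{1+s}\le-\frac1M\Id\qquad\text{in }\{\eta\le d\le1/M\},
\end{equation}
then $D^2\log u\le D^2\omega+M^{-1}\Id$ in $\{0<d<\eta\}$.
\end{theorem}

The hypothesis \eqref{eq:hyp} concerns a compact subset of $\Omega$, so it can be checked with interior estimates. The constants do not degenerate as $s\to1$.

\subsection*{Idea of the proof}
Near the boundary we write $u=F(x,v)$, where $F(x,z)$ is a small modification of $e^{\omega(x)}z^\gamma/\gamma$ and $2s<\gamma<2s+1$. We want to show that $v$ is concave. Following Alvarez, Lasry, and Lions \cite{ALL}, we take its concave envelope $V$ and prove that $w=F(x,V)$ is a subsolution. The normalized defect
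\begin{equation}\label{eq:R}
\mathcal R=\frac{V^{2s}}{\partial_zF(x,V)}\bigl(\lambda w-\Ds w\bigr)
\end{equation}
is non-negative where $V=v$. It therefore suffices to show that $\mathcal R$ is concave along every segment on which $V$ is affine. This is Lemma~\ref{lem:defect}.

To prove it, we move the base point along the segment and dilate the jumps in proportion to $V$. A Hardy inequality controls the leading terms of the second variation. It is obtained by completing a square, in the spirit of the variance inequality of \cite{BL}, and it needs $\gamma<2s+1$. The modification of $F$ adds a negative term, which absorbs the errors coming from $\omega$, from $\lambda$, and from long jumps. The exponents $2s$ and $2s+1$ are also the endpoints in \cite{LSZ}, whose results we do not use.

\subsection*{Why interior convergence is insufficient}
Convergence of ground states gives log-concavity only on compact subsets. For local equations, the remaining layer is usually treated with $C^2$ estimates up to a uniformly convex boundary, as in \cite{Kor}. Neither ingredient is available here, since $\Omega$ may be a polytope. Proposition~\ref{prop:cone} shows that the difficulty is real: log-concavity can fail in a layer that shrinks to the boundary as $s\to1$.

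\section{Basic estimates}\label{sec:basic}

In Sections~\ref{sec:basic}--\ref{sec:layer} we assume $s\in[s_0,1)$, and $c,C>0$ depend only on $n$ and $s_0$. We use that $c_{n,s}$ is comparable to $1-s$, so that $\int_{B_r}|h|^2J$ is comparable to $r^{2-2s}$. The quadratic form of $\Ds$ is denoted by $\langle\cdot,\cdot\rangle_s$.

The ground state is smooth in $\Omega$, and $\lambda_s(\Omega)\le\mu_1(\Omega)^s$ \cite[Theorem~1.1 and Corollary~1.4]{DFGP}. If $p_t$ is the free heat kernel of $\Ds$, then $u\le e^{\lambda t}p_t*u$. Taking $t=1/\lambda$ gives
\begin{equation}\label{eq:sup}
\|u\|_\infty\le C\lambda^{n/(4s)} .
\end{equation}
Since $\Omega$ is convex, $u$ is continuous in $\R^n$ \cite[Proposition~1.1]{RS}. If $B_r(x_0)\subset\Omega$, the maximum principle and the Poisson formula \cite[Theorem~2.10]{Buc} give
\begin{equation}\label{eq:poisson}
u(x)\ge c(1-s)\int_{|y-x_0|>r}\frac{(r^2-|x-x_0|^2)^s}{|y-x_0|^{2s}\,|x-y|^n}\,u(y)\dd y,\qquad x\in B_r(x_0).
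\end{equation}
In particular $u\ge c_u d^{2s}$ for some $c_u>0$, and $u\ge c_ud^s$ when $\Omega$ is a ball.

\begin{lemma}\label{lem:barrier}
Let $\Omega\subset B_1$ be convex and $K>0$. Let $\zeta\in C(\R^n)$ vanish outside $\Omega$. If $\zeta$ is $C^{1,1}_{\rm loc}$ and $\Ds\zeta\le K$ in $\{\zeta>0\}$, then $\zeta\le3Kd^s$.
\end{lemma}

\begin{proof}
Given $x\in\Omega$, choose coordinates in which $\Omega\subset\{0<y_1<2\}$ and $x_1=d(x)$. The function $b(y)=(y_1(2-y_1))_+^s/\Gamma(1+2s)$ solves $\Ds b=1$ in this slab \cite{Get}. At a positive maximum of $\zeta-Kb$ we would have $\Ds(\zeta-Kb)>0$. Hence $\zeta(x)\le Kb(x)\le3Kd(x)^s$.
\end{proof}

Interior estimates that are uniform in $s$ follow from the hierarchy in \cite{DFGP}.

\begin{lemma}\label{lem:interior}
For $0\le j\le3$, we have $|D^ju|\le Cd^{-n-j}\|u\|_1$ in $\Omega$.
\end{lemma}

\begin{proof}
By scaling, it suffices to estimate $D^ju(0)$ when $B_1\subset\Omega$. Then $\lambda^{1/s}\le\mu_1(B_1)$. By \cite[Theorem~1.3]{DFGP}, the function $g=-\Delta u-\lambda^{1/s}u$ satisfies $\Delta^mg\ge0$ in $\Omega$ for all $m\ge0$. Testing with a cutoff gives $\|\Delta^mg\|_{L^1(B_{1/2})}\le C_m\|u\|_1$. By induction, the same kind of bound holds for every $\Delta^mu$. Interior estimates for the Laplacian conclude the proof.
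\end{proof}

\section{Concavity of the defect}\label{sec:defect}

In this section and the next, $M\ge M_0$ and $\omega$ satisfies \eqref{eq:omega}. The letter $P$ denotes a quantity of the form $M^C$, which may change from line to line. Set
\[
k=\frac{3s}2,\qquad \gamma=k+1,\qquad \kappa=\frac s4,\qquad q(y)=\frac8\kappa+|y|^2,
\]
and, for $y\in B_2$ and $z\ge0$,
\[
f(y,z)=z^k\exp\bigl(\omega(y)-z^\kappa q(y)\bigr),\qquad F(y,z)=\int_0^zf(y,z')\dd z' .
\]

\begin{lemma}\label{lem:defect}
There are $z_*\in(0,1)$ and $C_0\ge3$, depending only on $n$ and $s_0$, with the following property. Let $\Omega\subset B_1$ be convex. Let $V\in C(\R^n)$ be positive and concave in $\Omega$ and zero elsewhere, with $V\le z_*$. Let $S\subset\Omega$ be a compact segment on which $V$ is affine, and let $U$ be its $1/M$-neighborhood. Assume that $V\in C^{1,1}_{\rm loc}(U\cap\Omega)$, and that $w\ge0$ satisfies $\|w\|_1\le M$ and $w=F(\cdot,V)$ in $U$. With $r=M^{-C_0}$, assume for every $x\in S$ that
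\begin{enumerate}[(a)]
\item $V(x)\le r$ and $|\nabla V(x)|\ge1/M$;
\item $B_r(x)$ contains a ball of radius $r/M$ on which $V\ge2V(x)$ and $V^\gamma\ge r^{3s/2}/M$.
\end{enumerate}
Then, for every $\lambda\in[0,M]$, the function $\mathcal R$ in \eqref{eq:R} is concave on $S$.
\end{lemma}

\begin{proof}
\emph{Step 1: reductions.} Replace $V$ by $(V-\epsilon)_+$ and $\Omega$ by $\{V>\epsilon\}$, and change $w$ accordingly in $U$. For small $\epsilon$ the hypotheses persist, up to a harmless factor $2^{-\gamma}$ in (b). The new defects converge pointwise on $S$ as $\epsilon\to0$. We may thus assume that, locally in $U$, the function $V$ is $C^{1,1}$ up to $\partial\Omega$ with nonzero gradient there. Since $k>0$, it follows that $f(\cdot,V)\in W^{1,1}_{\rm loc}(U)$ and $w\in W^{2,1}_{\rm loc}(U)$.

For small $\delta>0$, define on $S$
\[
\mathcal R_\delta(x)=\frac{V(x)^{2s}}{f(x,V(x))}\Bigl(\lambda w(x)+\int_{|h|>\delta V(x)}\bigl(w(x+h)-w(x)\bigr)J(h)\dd h\Bigr).
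\]
Then $\mathcal R_\delta\to\mathcal R$ pointwise. It suffices to prove that $\mathcal R_\delta$ is $C^2$ along $S$ with second derivative at most $o(1)$. Here and below, $o(1)$ tends to zero with $\delta$, uniformly on $S$, at a rate that may depend on $V$ and $s$.

\emph{Step 2: moving the base point.} Let $e$ be a unit vector along $S$ and fix a relative interior point $x$. Set
\[
z_0=V(x),\qquad \beta=\frac{\partial_eV(x)}{z_0},\qquad b=\sqrt{1+\beta^2},\qquad a=a(\tau)=1+\beta\tau,\qquad x_\tau=x+\tau e .
\]
Thus $V(x_\tau)=az_0$. For $y=x+h$, put $X=e+\beta h$ and $y_\tau=y+\tau X=x_\tau+ah$. With $N(\tau)=f(x,z_0)/f(x_\tau,az_0)$, the homogeneity of $J$ gives
\begin{equation}\label{eq:H}
\begin{aligned}
H(\tau)&\coloneqq z_0^{-2s}f(x,z_0)\,\mathcal R_\delta(x_\tau)\\
&=N(\tau)\Bigl(\lambda a^{2s}w(x_\tau)+\int_{|h|>\delta z_0}\bigl(w(y_\tau)-w(x_\tau)\bigr)J(h)\dd h\Bigr).
\end{aligned}
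\end{equation}
Multiplying $w,F,f$ by a constant does not change $\mathcal R_\delta$. So we may assume $\omega(x)=0$ and $\|w\|_1\le M^2$. Let $R=M^{-2}$. Then $cz^k\le f(y,z)\le Cz^k$ for $|h|\le R$ and $z\le1$.

Let $\chi$ be a standard radial non-increasing cutoff, supported in $B_R$ and equal to one in $B_{R/2}$. Define the measure
\[
\mathrm d\nu=\mathbf 1_{\{|h|>\delta z_0\}}\,\chi J\dd h .
\]
For $j\le2$, the $j$-th derivatives at $\tau=0$ of $N$ and of $w(x_\tau)=F(x_\tau,az_0)$ are bounded by $Pb^j$ and $Pb^jz_0^\gamma$, respectively. For the long jumps we write
\[
\int w(y_\tau)(1-\chi)J\dd h=a^{-n}\int w(y)\,\bigl((1-\chi)J\bigr)\Bigl(\frac{y-x_\tau}a\Bigr)\dd y
\]
and differentiate the kernel. The short jumps may be differentiated twice because $w\in W^{2,1}_{\rm loc}(U)$. Hence $H$ is $C^2$ near zero, and
\begin{equation}\label{eq:split}
H''(0)\le Pb^2(z_0^\gamma+c_{n,s})+\int\partial_\tau^2\bigl[N(\tau)\bigl(w(y_\tau)-w(x_\tau)\bigr)\bigr]_{\tau=0}\dd\nu .
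\end{equation}

Put $F^\tau(h,z)=N(\tau)F(y_\tau,az)$ and $f^\tau(h,z)=N(\tau)f(y_\tau,az)$. Dots denote $\tau$-derivatives at zero. In $\Omega$, define
\[
g=X\cdot\nabla V-\beta V,\qquad G=V-h\cdot\nabla V .
\]
Then $g=O(|h|)$, and $G\ge z_0$ by concavity. For almost every $y\in\Omega\cap B_R(x)$,
\[
V(y_\tau)=aV(y)+\tau g+\tfrac12\tau^2D^2V(X,X)+o(\tau^2).
\]
The integrand in \eqref{eq:split} is therefore
\begin{equation}\label{eq:integrand}
\ddot F(h,V)-\ddot F(0,z_0)+2\dot fg+f_zg^2+fD^2V(X,X).
\end{equation}
The last three terms are evaluated at $z=V(y)$, and they are zero outside $\Omega$.

\emph{Step 3: a Hardy inequality.} We have $\operatorname{div}(hJ)=-2sJ$. So if $\Phi$ is continuous, belongs to $W^{1,1}$, and is $O(|h|^2)$, then
\begin{equation}\label{eq:parts}
-\int h\cdot\nabla\Phi\dd\nu=-2s\int\Phi\dd\nu+\int\Phi\,(h\cdot\nabla\chi)J\dd h+o(1).
\end{equation}
The second integral on the right is non-positive if $\Phi\ge0$. In any case it is at most $Pc_{n,s}\sup|\Phi|$.

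Since $\nabla g=D^2V\,X$ and $\nabla G=-D^2V\,h$, concavity gives
\[
D^2V(X,X)+h\cdot\nabla\frac{g^2}G=D^2V\Bigl(X+\frac gGh,\,X+\frac gGh\Bigr)\le0 .
\]
Let $\Phi=f(y,V)g^2/G$, extended by zero. Using $h\cdot\nabla V=V-G$, we obtain
\[
f_zg^2+fD^2V(X,X)\le-h\cdot\nabla\Phi+\frac{Vf_z+h\cdot\nabla_yf}{f}\,\Phi\le-h\cdot\nabla\Phi+\frac{7s}4\Phi .
\]
Indeed, $zf_z\le kf$, and $|h\cdot\nabla_yf|\le R(M+4)f\le sf/4$ if $M_0$ is large. By \eqref{eq:parts} and Young's inequality,
\begin{equation}\label{eq:hardy}
\begin{aligned}
\int\bigl(2\dot fg+f_zg^2+fD^2V(X,X)\bigr)\dd\nu
&\le\int\Bigl(2\dot fg-\frac s4\frac{fg^2}G\Bigr)\dd\nu+o(1)\\
&\le\frac4s\int\frac{G\dot f^2}f\dd\nu+o(1).
\end{aligned}
\end{equation}

\emph{Step 4: the remaining terms.} For $0\le z\le z_*$, set
\[
\sigma(z)=z^\kappa-z_0^\kappa,\qquad \bar z=\max\{z,z_0\},\qquad E(z)=(z-z_0)^2\,\bar z^{\,k+\kappa-1}.
\]
The ratio of $|\sigma|$ to $|z-z_0|\bar z^{\kappa-1}$ lies in $[\kappa,1]$. Consequently,
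\begin{equation}\label{eq:E}
\int_{z_0}^zt^k\sigma(t)\dd t\ge cE(z),\qquad z^\gamma\sigma(z)^2+\Bigl|\int_{z_0}^zt^k\sigma(t)^2\dd t\Bigr|\le2z_*^\kappa E(z).
\end{equation}
Below, $\sigma$, $\bar z$, and $E$ are evaluated at $z=V(y)$ when they appear under $\mathrm d\nu$.

Up to a term independent of $\tau$,
\[
\log f^\tau=\bigl[\omega(y_\tau)-\omega(x_\tau)-a^\kappa z^\kappa\bigl(q(y_\tau)-q(x_\tau)\bigr)\bigr]-\sigma(z)\,a^\kappa q(x_\tau).
\]
For $j=1,2$, the $j$-th derivative of the bracket at zero is bounded by $CMb^j|h|$. Since $\partial_zF^\tau=af^\tau$ and $M|h|\le1$, we find
\begin{equation}\label{eq:dots}
|\dot f|\le Cb\bigl(|\sigma|+M|h|\bigr)f,\qquad
\bigl|\partial_z\ddot F+Q\sigma f\bigr|\le Cb^2\bigl(\sigma^2+M|h|\bigr)f,
\end{equation}
where
\[
Q=\partial_\tau^2\bigl[a^{1+\kappa}q(x_\tau)\bigr]_{\tau=0}\ge8\beta^2-5|\beta|+2\ge b^2 .
\]
Integrating in $z$ from $z_0$ to $V$ and using \eqref{eq:E} gives
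\begin{equation}\label{eq:gain}
\ddot F(h,V)-\ddot F(h,z_0)\le b^2\bigl(-cE+Cz_*^\kappa E+CM|h|\,\bar z^k|V-z_0|\bigr).
\end{equation}
By \eqref{eq:omega}, the second $h$-derivatives of $\ddot F(h,z_0)$ are bounded by $Pb^2z_0^\gamma$. Since $\nu$ is even,
\begin{equation}\label{eq:even}
\int\bigl(\ddot F(h,z_0)-\ddot F(0,z_0)\bigr)\dd\nu\le Pb^2z_0^\gamma .
\end{equation}

Next, $G\dot f^2/f\le Cb^2GV^k(\sigma^2+M^2|h|^2)$ by \eqref{eq:dots}. We remove $G$ by applying \eqref{eq:parts} to $\Phi=\int_{z_0}^Vt^k\sigma(t)^2\dd t$ and to $\Phi=V^\gamma|h|^2$. With \eqref{eq:E}, this gives
\begin{equation}\label{eq:G}
\begin{aligned}
\int GV^k\sigma^2\dd\nu&\le Cz_*^\kappa\int E\dd\nu+Pc_{n,s}+o(1),\\
\int GV^k|h|^2\dd\nu&\le C\int V^\gamma|h|^2\dd\nu+o(1).
\end{aligned}
\end{equation}
Fix $z_*$ so small that the terms containing $z_*^\kappa E$ are absorbed by half of $-cE$. By Young's inequality, the last term in \eqref{eq:gain} is bounded by a small multiple of $E$ plus $P|h|^2\bar z^{\gamma-\kappa}$. Collecting \eqref{eq:split}--\eqref{eq:G}, we arrive at
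\[
H''(0)\le b^2\Bigl(\int\bigl(-cE+P|h|^2\bar z^{\gamma-\kappa}\bigr)\dd\nu+Pz_0^\gamma+Pc_{n,s}\Bigr)+o(1).
\]
Where $V\le2z_0$, the positive term in the integral contributes at most $Pz_0^{\gamma-\kappa}$. Where $V>2z_0$, we have $E\ge V^{\gamma+\kappa}/4$. There the positive term is either at most $cE/2$, or else $V^{\gamma-\kappa}\le V^\kappa\le P|h|$. Since $\int|h|^3\dd\nu\le Cc_{n,s}$, we conclude that
\begin{equation}\label{eq:final}
H''(0)\le b^2\Bigl(-c\int E\dd\nu+Pz_0^{\gamma-\kappa}+Pc_{n,s}\Bigr)+o(1).
\end{equation}
No constant so far depends on $C_0$.

\emph{Step 5: the negative term dominates.} Consider the set where $|h|\le z_0$ and $h\cdot\nabla V(x)\le-|h||\nabla V(x)|/2$. Concavity and (a) give $z_0-V\ge|h|/(2M)$ there. For small $\delta$, it follows that
\[
\int E\dd\nu\ge cM^{-2}z_0^{\gamma+\kappa-2s}\ge cM^{-2}r^{-3s/2}z_0^{\gamma-\kappa}.
\]
On the ball in (b), we have $E\ge V^{\gamma+\kappa}/4\ge cM^{-2}r^{15s/8}$, because $\kappa/\gamma\le1/4$. Hence also
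\[
\int E\dd\nu\ge cM^{-n-2}r^{-s/8}c_{n,s}.
\]
For $C_0$ large, these two bounds and \eqref{eq:final} give $H''(0)\le o(1)$. The factor $z_0^{-2s}f(x,z_0)$ in \eqref{eq:H} is bounded below on $S$, so the proof is complete.
\end{proof}

\section{The boundary layer}\label{sec:layer}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
We choose scales $1/M>d_1>d_2>r>\eta_1>\eta$, in this order. Each is a negative power of $M$ with exponent depending only on $n$ and $s_0$. The quantities $P$ may depend on the scales already chosen.

\emph{Step 1: change of unknown.} We have $\lambda\le P$, so $u\le Pd^s$ by \eqref{eq:sup} and Lemma~\ref{lem:barrier}. For $z\le1$, the function $F(x,z)$ is comparable to $e^{\omega(x)}z^\gamma$. If $d_1$ is small, the equation $u=F(x,v)$ therefore defines a continuous function $v$ on $\overline\Omega\cap\{d\le d_1\}$, of class $C^4$ in the interior. It satisfies
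\begin{equation}\label{eq:v}
c_u'\,d^{2s/\gamma}\le v\le Pd^{s/\gamma},\qquad\text{and}\qquad v^\gamma\ge d^{3s/2}/P\quad\text{where }d\ge\eta,
\end{equation}
for some $c_u'>0$. Moreover $\ell=\gamma\log v+\Theta(v^\kappa q)$, where $\Theta(t)=\log\int_0^1z^ke^{-tz^\kappa}\dd z$ is smooth. For a unit vector $e$ and $\beta=v_e/v$, this gives
\begin{equation}\label{eq:ell}
\begin{aligned}
\ell_e&=\gamma\beta+O(v^\kappa)(1+|\beta|),\\
\ell_{ee}&=\bigl(\gamma+O(v^\kappa)\bigr)\frac{v_{ee}}v-\gamma\beta^2+O(v^\kappa)(1+\beta^2).
\end{aligned}
\end{equation}
Fix $d_1$ so that $v\le z_*$ and $v^\kappa\le c/M$, with $c$ small. Since $\gamma\ge1+s+s_0/2$, \eqref{eq:hyp} and \eqref{eq:ell} imply
\begin{equation}\label{eq:zone}
D^2v\le-\frac{v}{6M}\Id\quad\text{in }\{\eta\le d\le d_1\}.
\end{equation}
Conversely, \eqref{eq:ell} gives $\ell_{ee}\le1/M$ wherever $v_{ee}\le0$. It thus suffices to prove that $v$ is locally concave in $\{0<d<\eta\}$.

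\emph{Step 2: the concave envelope.} Let $t_0=\frac12\min_{\{d=d_1\}}v\ge1/P$. On $\overline\Omega$, define $\tilde v=\min\{v,t_0\}$ where $d\le d_1$ and $\tilde v=t_0$ elsewhere. By \eqref{eq:zone}, $\tilde v$ is locally concave in the convex set $\{d>\eta\}$, and hence concave there.

Let $V$ be the concave envelope of $\tilde v$ on $\overline\Omega$, extended by zero. Since $d^{s/\gamma}$ is concave in $\Omega$,
\begin{equation}\label{eq:V}
\tilde v\le V\le\min\{t_0,Pd^{s/\gamma}\}.
\end{equation}
In particular $V$ is continuous. Fix $d_2<d_1/2$ so that $V\le t_0/2$ in $\{d\le2d_2\}$. In that set $\tilde v=v$. Since $V(0)=t_0$, every supporting plane of $V$ at a point of $\{0<d\le2d_2\}$ has slope at least $t_0/2$.

Let $M'$ be a large power of $M$, and let $r=(M')^{-C_0}$. If $\eta_1\le r/(4M)$ and $0<d(x)<\eta_1$, the ball with center $(1-r/2)x$ and radius $r/(4M)$ lies in
\[
B_r(x)\cap\{r/(4M)\le d\le d_2\}.
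\]
By \eqref{eq:v} and \eqref{eq:V}, we can fix first $M'$ and then $\eta_1$ so that conditions (a) and (b) of Lemma~\ref{lem:defect}, with $M'$ in place of $M$, hold in $\{0<d<\eta_1\}$. We also require $3\lambda\eta_1^s<1$.

\emph{Step 3: localization of the contact sets.} Let $d(x)=\eta_1$, and let $T_x$ be the tangent plane of $v$ at $x$. We claim that, if $\eta$ is small,
\begin{equation}\label{eq:strict}
T_x>\tilde v\quad\text{in }\overline\Omega\setminus\{x\}.
\end{equation}
By \eqref{eq:v} and \eqref{eq:zone}, the function $T_x-\tilde v$ is positive in $B_{\eta_1/2}(x)\setminus\{x\}$ and at least $1/P$ on the boundary of this ball. By convexity, it is at least $1/P$ in the rest of $\{d>\eta\}$. Also $|\nabla T_x|\le2/\eta_1$, because $T_x\ge0$ in the ball and $T_x(x)\le1$.

If $y\in\overline\Omega$ and $d(y)\le\eta$, then $y'=(1-2M\eta)y$ satisfies $\eta<d(y')\le3M\eta<\eta_1/2$. Thus
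\[
T_x(y)-\tilde v(y)\ge\frac1P-\frac{4M\eta}{\eta_1}-P\eta^{s/\gamma}.
\]
We fix $\eta$ so that the right-hand side is positive. This proves \eqref{eq:strict}, and hence $V=v$ on $\{d=\eta_1\}$.

Suppose now that $V(x)>\tilde v(x)$, and let $T$ be a supporting plane of $V$ at $x$. By Carath\'eodory's theorem, $x=\sum\theta_ix_i$ is a convex combination of points $x_i\in\overline\Omega$ with $\tilde v(x_i)=T(x_i)$. We have $V=T$ on their convex hull $\Sigma$.

If $\Sigma$ contained a point $x'$ with $d(x')=\eta_1$, then $T=T_{x'}$. By \eqref{eq:strict}, every $x_i$ would equal $x'$, which is impossible. Nor can $\Sigma$ lie in $\{d>\eta_1\}$, where $\tilde v$ is concave. Finally, no affine function touches $\tilde v$ from above on $\partial\Omega$, by \eqref{eq:v} and $2s<\gamma$. Hence
\begin{equation}\label{eq:Sigma}
\Sigma\subset\{0<d<\eta_1\}.
\end{equation}

By compactness, the last observation also shows that the $x_i$ stay away from $\partial\Omega$ when $x$ ranges over a compact subset of $\Omega$. For such $x$ and uniformly small $h$,
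\[
T(x+h)\ge V(x+h)\ge\sum\theta_iv(x_i+h)\ge T(x+h)-O(|h|^2).
\]
The same bounds hold where $V=v$. So $V\in C^{1,1}_{\rm loc}(\{0<d<2d_2\})$.

\emph{Step 4: comparison.} Define $w=F(\cdot,V)$ in $\{0<d<2d_2\}$ and $w=u$ elsewhere. Then $w\ge u$, and $w=u$ outside $\{0<d<\eta_1\}$ by \eqref{eq:Sigma}. The quantities $\|w\|_1$, $\lambda$, and $1/d_2$ are bounded by powers of $M$ that do not depend on $M'$, so we may assume that they are at most $M'$. Lemma~\ref{lem:defect} then shows that $\mathcal R$ is concave on each $\Sigma$.

At each $x_i$, the function $w-u\ge0$ vanishes. Hence $\Ds w(x_i)\le\Ds u(x_i)=\lambda w(x_i)$, that is, $\mathcal R(x_i)\ge0$. By concavity, $\mathcal R(x)\ge0$.

We have shown that $\zeta=w-u$ satisfies $\Ds\zeta\le\lambda\zeta$ in $\{\zeta>0\}\subset\{0<d<\eta_1\}$. Lemma~\ref{lem:barrier} gives $\|\zeta\|_\infty\le3\lambda\eta_1^s\|\zeta\|_\infty$, so $\zeta=0$. Therefore $v=V$ in $\{0<d<\eta_1\}$, as required.
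\end{proof}

\section{Log-concavity in convex domains}

\subsection{Domains close to a ball}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $u_B$ be the ground state of $B_1$. By \cite[Theorem~1.1 and Corollary~1.6]{DFGP}, it is radial and strictly superharmonic, and $D^2\log u_B\le-a\,\Id$ for some $a>\lambda_s(B_1)^{1/s}/n$. Set $\omega=-a|x|^2$ and $\varphi=e^{-\omega}u_B$.

Since $\rho^{n-1}u_B'(\rho)$ is strictly decreasing, we have $u_B'\le-c$ and $u_B''\le2(n-1)|u_B'|$ on $[1/2,1)$. As $u_B(1)=0$, it follows that $\varphi'\le-c$ and $\varphi''\le C|\varphi'|$ near $\rho=1$. For $\ell=\log\varphi$, the eigenvalues of the matrix in \eqref{eq:hyp} are
\[
\frac{\varphi''}\varphi-\frac s{1+s}\Bigl(\frac{\varphi'}\varphi\Bigr)^2\qquad\text{and}\qquad\frac{\varphi'}{\rho\varphi}.
\]
Both tend to $-\infty$ as $\rho\to1$. Also $u_B\ge c(1-|x|)^s$ by \eqref{eq:poisson}. Fix $M\ge\max\{M_0,1/a\}$ so large that \eqref{eq:omega} holds and, for $0<1-|x|\le2/M$, both eigenvalues are at most $-1$ and $u_B\ge2(1-|x|)^{3s/2}/M$. Let $\eta$ be given by Theorem~\ref{thm:layer} with $s_0=s$.

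If $B_{1-\delta}\subset\Omega\subset B_1$, then $u$ is admissible in $B_1$, and its energy is at most $(1-\delta)^{-2s}\lambda_s(B_1)$. The first eigenvalue of $B_1$ is simple and isolated, so $u\to u_B$ in $L^2$ as $\delta\to0$. By Lemma~\ref{lem:interior}, the convergence holds in $C^2(\overline B_{1-\eta})$.

For small $\delta$, this gives \eqref{eq:hyp}, and it gives the desired inequality in $\{d\ge\eta\}$. In $\{0<d<\eta\}$, Theorem~\ref{thm:layer} yields $D^2\log u\le(-2a+1/M)\Id\le-a\,\Id$. Since $\lambda_s(\Omega)\to\lambda_s(B_1)$, the proof is complete.
\end{proof}

\subsection{Domains close to a smooth convex domain}
Here constants depend only on $n$. Let $\Omega_0\in\mathcal K_L$, translated so that $\phi(0)=1$. Then $B_1\subset\Omega_0$. Let $u_0$ be the $L^2$-normalized ground state of $-\Delta$ in $\Omega_0$.

\begin{lemma}\label{lem:classical}
The function $\psi=u_0/\phi$ satisfies $\|\psi\|_{C^4(\overline\Omega_0)}\le L^C$ and $\psi\ge e^{-CL}$.
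\end{lemma}

\begin{proof}
By \eqref{eq:class}, $(1-\phi)/L\le|\nabla\phi|\le2$ in $\Omega_0$. At scale $c/L$, the boundary is therefore a graph with bounded $C^7$ norm. Schauder estimates give $\|u_0\|_{C^5}\le L^C$, and the first claim follows.

Let $d_0=\dist(\cdot,\partial\Omega_0)$. Since $\mu_1d_0^2\le C$, Harnack's inequality and Taylor's formula for $\phi$ give
\[
|\nabla\log u_0|\le\frac C{d_0}\le C\Bigl(\frac1{\sqrt\phi}+\frac{|\nabla\phi|}\phi\Bigr).
\]
We integrate this along the gradient line of $\phi$ from $x$ to $\{\phi\ge1/2\}$, and then along a segment to the origin. On the first part, the length element is $\mathrm d\phi/|\nabla\phi|\le2L\dd\phi$. We obtain
\[
|\log u_0(x)-\log u_0(0)|\le CL+C\log\frac1{\phi(x)} .
\]
At a maximum point of $u_0$, we have $u_0\ge L^{-C}$ and hence $\phi\ge L^{-C}$. It follows that $u_0\ge e^{-CL}$ in $\{\phi\ge L^{-2}\}$. In $\{0<\phi<L^{-2}\}$, the function $\exp(8nL^2\phi)-1$ is subharmonic and lies between $\phi$ and $e^{8n}$. Comparison with the superharmonic function $u_0$ proves the second claim.
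\end{proof}

We now rescale so that $\diam\Omega_0=1$, and keep the same notation. Thus $B_{1/L}\subset\Omega_0\subset B_1$. In the rest of this section, $P$ denotes a quantity $e^{CL}$. The next lemma constructs the weight $\omega$. It needs no lower bound on the curvature of $\partial\Omega_0$.

\begin{lemma}\label{lem:weight}
There are $t\ge1/P$ and a function $\omega$ satisfying \eqref{eq:omega} for $\Omega_0$ with $M=P$, such that $\ell_0=\log u_0-\omega$ satisfies
\[
D^2\omega\le-9.6\,\Id,\qquad D^2\ell_0+\frac{\nabla\ell_0\otimes\nabla\ell_0}{1+s}\le-\frac1{10}\Id\qquad\text{in }\{0<\phi\le t/8\}
\]
for every $s\ge2/3$.
\end{lemma}

\begin{proof}
Let $0<\phi(x)\le t<1$. Since $\phi((1-t)x)\ge t$, there is $y$ with $\phi(y)=t$ and $|x-y|\le t$. Fix a unit vector $e$ and set $p=-\phi_{ee}\ge0$. For $|\xi|\le t$,
\[
p(x+\xi)\le p(x+\xi)+p(x-\xi)\le2p(x)+Pt^2 .
\]
Concavity also gives $|\nabla\phi_e|^2\le Pp$. Hence $\phi_e(y)^2\le2\phi_e(x)^2+Pt^2(p(x)+t^2)$. At the point $y$, \eqref{eq:AC} reads $(\log\psi)_{ee}\le-\pi^2+p/t+\phi_e^2/t^2$. Together with Lemma~\ref{lem:classical}, this yields
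\[
(\log\psi)_{ee}(x)\le-\pi^2+Pt+\Bigl(\frac2t+P\Bigr)p(x)+\frac2{t^2}\phi_e(x)^2 .
\]
Fix $t$ so that $Pt=1/20$ here. At $x$, we have $(8\log(t+\phi))_{ee}\le-4p/t-2\phi_e^2/t^2$. Therefore
\[
\omega=\log\psi+8\log(1+\phi/t)+\tfrac1{10}|x|^2
\]
satisfies the first inequality. By Lemma~\ref{lem:classical} and Whitney's extension theorem, it extends from $\overline\Omega_0$ to $B_2$ with \eqref{eq:omega}.

Next, $\ell_0=\log\varphi-|x|^2/10$, where $\varphi=\phi(1+\phi/t)^{-8}$. For $0<\phi\le t/8$, this is a concave increasing function of $\phi$, so $D^2\varphi\le0$ there. With $\beta=\varphi_e/\varphi$, we conclude that
\[
(\ell_0)_{ee}+\frac{(\ell_0)_e^2}{1+s}\le-\beta^2-\frac15+\frac{(|\beta|+1/5)^2}{1+s}\le-\frac15+\frac1{25s}\le-\frac1{10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\epsilon=e^{-C_1L}$ bound both $1-s$ and the Hausdorff distance, with $C_1$ to be chosen. The conclusion is invariant under dilations. After the rescaling above and a further slight dilation of $\Omega$, we may assume that $(1-2\epsilon)\Omega_0\subset\Omega\subset\Omega_0$. Then $\lambda\le\mu_1(\Omega)^s\le(1+C\epsilon)\mu_1(\Omega_0)\le P$.

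We first compare $u$ with $u_0$. Let $\tilde u$ be a standard mollification of $u$ at scale $\epsilon$. It belongs to $H_0^1(\Omega_1)$, where $\Omega_1=(1+L\epsilon)\Omega_0$. Plancherel's identity gives
\[
\|\nabla\tilde u\|_2^2\le(C/\epsilon)^{2-2s}\lambda\le(1+C\sqrt\epsilon)\lambda,\qquad \|u-\tilde u\|_2^2\le C\epsilon^{2s}\lambda .
\]
So the Rayleigh quotient of $\tilde u\ge0$ exceeds $\mu_1(\Omega_1)$ by at most $P\sqrt\epsilon$. By the gap bound in \eqref{eq:AC}, $\tilde u$ is within $P\epsilon^{1/4}$ in $L^2$ of the classical ground state of $\Omega_1$. The latter is a dilate of the Lipschitz function $u_0$, so $\|u-u_0\|_2\le P\epsilon^{1/4}$. Interpolating with the $C^3$ bounds of Lemmas~\ref{lem:interior} and~\ref{lem:classical}, we obtain
\begin{equation}\label{eq:close}
\|u-u_0\|_{C^2(\{d\ge\eta\})}\le P\eta^{-C}\epsilon^{c}\qquad\text{for every }\eta\in(0,1).
\end{equation}

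Take $t$ and $\omega$ from Lemma~\ref{lem:weight}. In $\Omega$ we have $d\le\phi\le P(d+2\epsilon)$, and $u_0\ge d/P\ge d^{3s/2}/P$ for $s\ge2/3$. We can thus fix $M=e^{C_2L}\ge\max\{M_0,20,2L\}$, independently of $C_1$, with the following properties whenever $\epsilon\le1/M$: \eqref{eq:omega} holds, $u_0\ge2d^{3s/2}/M$ in $\Omega$, and $\phi\le t/8$ in $\{0<d\le1/M\}$. Let $\eta=M^{-C_*}$ be given by Theorem~\ref{thm:layer} with $s_0=2/3$.

If $C_1$ is large, then \eqref{eq:close} and Lemma~\ref{lem:weight} imply \eqref{eq:hyp}. Likewise, \eqref{eq:close} and \eqref{eq:AC} give $D^2\log u\le-9.5\,\Id$ in $\{d\ge\eta\}$. Theorem~\ref{thm:layer} gives the same bound in $\{0<d<\eta\}$. Since $\diam\Omega\ge1-2\epsilon$, the theorem follows.
\end{proof}

\section{Failure outside the range}

In this section $s\in[1/2,1)$, $\varepsilon=1-s$, and constants depend only on $n$. We write $x=(x',t)\in\R^{n-1}\times\R$. As in \cite[Section~6]{DFGP}, we compare the decay forced by log-concavity with the lower bound \eqref{eq:poisson}. To reach the logarithmic threshold, we iterate the localization formula (cf.\ \cite{LY})
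\begin{equation}\label{eq:IMS}
\langle\chi u,\chi u\rangle_s-\lambda\|\chi u\|_2^2=\frac12\iint\bigl(\chi(x)-\chi(y)\bigr)^2u(x)u(y)J(x-y)\dd x\dd y .
\end{equation}
It holds for Lipschitz $\chi$, by testing \eqref{eq:eigen} with $\chi^2u$. We estimate its right-hand side by Young's convolution inequality and the bounds
\begin{equation}\label{eq:kernel}
\int\min\{1,|h|^2/l^2\}J\dd h\le Cl^{-2s},\qquad\int_{|h|>l}J\dd h\le C\varepsilon l^{-2s}.
\end{equation}
We also use that the energy of a function dominates the integral of the energies of its parallel slices, as one sees by dropping Fourier variables. In particular, a subset of a slab of width $l$ has first eigenvalue at least $cl^{-2s}$.

\begin{proof}[Proof of Theorem~\ref{thm:ellipsoid}]
Let the shortest semi-axis be $1$, and let the longest be $L$, in the direction $t$. The ellipsoid belongs to $\mathcal K_{2L}$, so the first claim follows from Theorem~\ref{thm:main}.

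Assume that $L\ge C\log(1/\varepsilon)$ with $C$ large. Set $\theta=1/(12n+30)$ and $m(T)=\int_{\{t>T\}}u^2$. Let $\Lambda\in[c,C]$ be the first eigenvalue of the central section $\{t=0\}$. As in \cite[Lemma~6.1]{DFGP}, a product test function supported in $\{|t|<\theta L/2\}$ gives
\[
\lambda\le\Lambda(1-\theta^2/4)^{-s}+C(\theta L)^{-2s}.
\]
Every section with $t\ge\theta L$ has first eigenvalue at least $\Lambda(1-\theta^2)^{-s}$. Since $L$ is large, the left-hand side of \eqref{eq:IMS} is at least $c\|\chi u\|_2^2$ whenever $\chi$ is supported in $\{t\ge\theta L\}$.

Let $T\ge\theta L$ and $l\ge1$. Let $\chi(t)$ increase linearly from $0$ at $T+l$ to $1$ at $T+2l$, and be constant on either side. Pairs of points in $\{t>T\}$ contribute at most $Cm(T)/l$ to \eqref{eq:IMS}. All other contributing pairs are at distance at least $l$, and they contribute at most $C\varepsilon/l$. Thus, for some $C_1\ge1$,
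\[
m(T+2l)\le\frac{C_1}l\bigl(m(T)+\varepsilon\bigr).
\]
Iterating with $l=2C_1$ gives $m(2\theta L)\le e^{-cL}+\varepsilon\le2\varepsilon$. One more step with $l=\theta L/2$ gives $m(3\theta L)\le C\varepsilon/L$.

If $u$ is log-concave, then so is $m$, by Pr\'ekopa's theorem \cite[Corollary~3.5]{BL}. Since $m(0)=1/2$,
\[
2m(L/2)\le\bigl(2m(3\theta L)\bigr)^{1/(6\theta)}\le(C\varepsilon/L)^{2n+5}.
\]
On the other hand, \eqref{eq:sup} gives $\int_{\{t<0\}}u\ge c$. By \eqref{eq:poisson}, $u\ge c\varepsilon L^{-n-2}$ in the ball of radius $1/16$ centered at $(0,3L/4)$. Hence $m(L/2)\ge c(\varepsilon/L)^{2n+4}$. The two bounds are incompatible for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Suppose that $u$ is log-concave. Then $m(r)=\int_{\{t<r\}}u^2$ is log-concave and $C^1$. Set $K=\sqrt L$ and
\[
I(r)=\varepsilon\,r^{n/2+2s}\int_{\{t>2r\}}u(y)|y|^{-n-2s}\dd y .
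\]
Applying \eqref{eq:poisson} in a ball of radius $cr/L$ centered at $(0,r/4)$ gives $I(r)^2\le CL^{n+4}m(r/2)$. We have $\lambda\le CL^{2s}$, and $\Omega\cap\{t<2r\}$ lies in a slab of width $4r/L$. So there is $r_0=r_0(n)$ such that, for $r\le r_0$ and $\chi$ supported in $\{t<2r\}$, the left-hand side of \eqref{eq:IMS} is at least $c(L/r)^{2s}\|\chi u\|_2^2$.

We claim that, if $L$ is large and $\varepsilon$ is small in terms of $L$, some $r\in(0,r_0]$ satisfies
\begin{equation}\label{eq:scale}
m(\rho)\le e^{K(\rho-r)/r}m(r)\quad\text{for }\rho\ge r,\qquad I(r)^2\le m(r).
\end{equation}
If $r_0m'(r_0)\le Km(r_0)$, take $r=r_0$. Concavity of $\log m$ gives the first inequality, and hence $m(r_0)\ge e^{-K/r_0}$. The second follows because $I(r_0)\le C\varepsilon$.

Otherwise, note that $u\ge c_ud^{2s}$ implies $\liminf_{r\to0}rm'/m\le n+4<K$. So $rm'(r)=Km(r)$ for some $r<r_0$. The tangent line of $\log m$ at $r$ gives the first inequality. It also gives $m(r/2)\le e^{-K/2}m(r)$, which implies the second for large $L$.

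Let $\chi(t)$ decrease linearly from $1$ at $r$ to $0$ at $r+r/K$, and be constant on either side. In \eqref{eq:IMS}, we may assume by symmetry that $x$ lies in $\{t<r+r/K\}$. We split the integral according to whether $y$ lies in $\{t<r+2r/K\}$, in $\{r+2r/K\le t\le2r\}$, or in $\{t>2r\}$. By \eqref{eq:kernel} and \eqref{eq:scale},
\[
c(L/r)^{2s}m(r)\le C(K/r)^{2s}(1+\varepsilon e^K)\,m(r)+Cr^{-2s}I(r)\sqrt{m(r)} .
\]
For $\varepsilon\le e^{-K}$, this yields $L^{2s}\le CL^s$, which is false for large $L$.
\end{proof}

\end{document}
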